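\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Ff}{{\mathbb F}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\D}{{\mathbf D}}
\newcommand{\ii}{{\mathbf I}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\PG}{{\mathrm{PG}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

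\title[Smith Normal Forms of Unitals]
{On Codes and Smith Normal Forms of Unitals in $\PG(2,q^2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be the incidence matrix of a Buekenhout--Metz unital in
$\PG(2,q^2)$ built from an elliptic quadric or a Tits ovoid. Every known
unital of $\PG(2,q^2)$ is of this kind. Using block idempotents and the
Weil representation, we determine the Smith normal form of $\A$, and hence
the dimension of the code of the unital over every field. The Hermitian
case is due to Hiss. For the unitals formed by $q$ conics, our result
proves the conjecture of Baker and Wantz on the binary code and a
prediction of Wantz on the invariant factors. For all the other unitals,
the only invariant factor different from $1$ is a single $q+1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. A {\it unital} in $\PG(2,q^2)$ is a set
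$\U$ of $q^3+1$ points that meets every line in $1$ or $q+1$ points. The
lines of the second kind are the {\it secants}, and they make $\U$ a
$2$-$(q^3+1,q+1,1)$ design. Let $\A$ be its incidence matrix, with rows
indexed by the secants and columns by the points. For a prime $\ell$, the
row space of $\A$ over $\Ff_\ell$ is the code $C_\ell(\U)$. The dimensions
of all these codes can be read off from the Smith normal form of $\A$.

All known unitals of $\PG(2,q^2)$ are {\it Buekenhout--Metz unitals}
\cite{buek,metz,book}, that is, they come from cones over ovoids of
$\PG(3,q)$. The known ovoids are the elliptic quadrics and the Tits ovoids.
Elliptic quadrics give in general many inequivalent unitals. These include
the Hermitian curve and, for $q$ odd and $\eta$ a non-square of
$\Ff_{q^2}$, the union of $q$ conics
\begin{equation}\label{conics}
\U_\eta:=\{(1,x,\eta x^2+r)\mid x\in\Ff_{q^2},\ r\in\Ff_q\}\cup\{(0,0,1)\}
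\end{equation}
found in \cite{be90} and \cite{hs}. Baker and Wantz showed that
$\dim C_2(\U_\eta)\le q^3+1-q$ and proposed the following.

\begin{Conjecture}\cite[Conjecture 4.3]{xiang}\label{conj}
For every odd prime power $q$,
$$\dim C_2(\U_\eta)=q^3+1-q.$$
\end{Conjecture}

Computations of Wantz, reported in \cite[Section 4]{xiang}, suggested in
addition that every invariant factor of $\U_\eta$ is a power of $2$, apart
from the last, which should be $q+1$ times a power of $2$.

Our aim is to find the Smith normal form of every Buekenhout--Metz unital
that comes from an elliptic quadric or a Tits ovoid. With exponents
denoting multiplicities, the invariant factors are as follows
(Theorem~\ref{main}).
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
Unital & Invariant factors\\
\hline
Hermitian & $1^{q^3-q^2+q},\ (q+1)^{q^2-q+1}$\\
$\U_\eta$ & $1^{q^3+1-q},\ 2^{q-1},\ (q+1)^1$\\
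all others & $1^{q^3},\ (q+1)^1$\\
\hline
\end{tabular}
\end{center}
The second row proves both Conjecture~\ref{conj} and the prediction of
Wantz. With no hypothesis on the ovoid, we also show that for each prime
$\ell\mid q+1$ the Hermitian curve is the only Buekenhout--Metz unital
whose code over $\Ff_\ell$ has the least possible dimension
(Theorem~\ref{least}).

The first row is a theorem of Hiss \cite{hiss}. It settled a conjecture of
Andriamanalimanana, and its proof rests on the work of Geck \cite{geck} and
Okuyama and Waki \cite{ow} on the decomposition numbers of the
$3$-dimensional unitary groups. A direct proof comes out of our treatment
of the other two rows. Toward Conjecture~\ref{conj}, Leung and Xiang
\cite{lx} used the characters of an abelian group of order $q^3$ to obtain
$$\dim C_2(\U_\eta)\ge (q^3-q^2+q)\Bigl(1-\frac1p\Bigr)+\frac{q^2}{p}.$$
Trombetti and Zhou \cite{tz} improved this by means of Kloosterman sums;
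for $p=3$ their bound is $\frac23q^3+O(q^2)$. A proof of
Conjecture~\ref{conj} was announced by Wu \cite{wu}. According to
\cite{tz} it had not appeared by 2015, and we know of no published version.
That announcement concerns only the $2$-rank of $\U_\eta$. To our knowledge,
the Smith normal form has not been determined before for any infinite
family of non-Hermitian unitals in $\PG(2,q^2)$.

We start from the idea used by Sin, Wu and Xiang \cite{swx} and by Madison
and Wu \cite{mw} for the codes of a conic: regard the incidence matrix as a
module homomorphism, split it with block idempotents, and exploit the blocks
of defect $0$. A non-Hermitian unital has no large simple group of
collineations, so we use the idempotents of a group of $q$ elations. In each
non-principal block, the null space of $\A$ becomes the common fixed space
of $q$ square matrices $\A_t$. For a quadric these matrices lie in a block
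of defect $0$ of a Heisenberg group, except in the case of $\U_\eta$, where
the group is abelian. They act on that block as operators of the Weil
representation, and so supply symmetry that the unital itself lacks. For
odd $q$ they induce a cyclic group if $\U$ is Hermitian, and all of
$\SL(2,q)$ in the third row of the table. For even $q$, and any ovoid, each
$\A_t$ is diagonally conjugate to its Hermitian counterpart.

The plan of the article is as follows. Section~\ref{geometry} gives normal
forms for the unitals and lists their secants. In Section~\ref{algebras} we
apply the block idempotents and define the matrices $\A_t$, which are
studied for quadrics in Section~\ref{maps}. The contribution of each block
is computed in Section~\ref{components}. Section~\ref{final} assembles the
main theorem and deduces Conjecture~\ref{conj}.

\section{Geometry of Buekenhout--Metz Unitals}\label{geometry}

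Our references for unitals and ovoids are \cite{book} and
\cite[Chapter 16]{hir}. Put $K=\Ff_{q^2}$, and for $x\in K$ write
$\bar x=x^q$, $\Tr(x)=x+\bar x$ and $N(x)=x\bar x$. Fix
$\epsilon\in K\setminus\Ff_q$ with $\Tr(\epsilon)=1$, and write
$w=\re(w)+\epsilon\im(w)$ with $\re(w),\im(w)\in\Ff_q$. With
$\nu:=-\bar\epsilon=\epsilon-1$ we have
\begin{equation}\label{reim}
\re(w)=\im(\nu w).
\end{equation}
Each $\Ff_q$-linear map $K\to\Ff_q$ is $x\mapsto\im(ax)$ for a unique
$a\in K$.

The elements $\nu-t$, $t\in\Ff_q$, represent the $q$ non-identity elements
of the cyclic group $K^*/\Ff_q^*$. We call $t$ {\it primitive} if $\nu-t$
generates this group. There are $\varphi(q+1)\ge2$ primitive values, where
$\varphi$ is Euler's function. If $K^1$ is the group of elements of norm
$1$, then
\begin{equation}\label{normone}
K^1\setminus\{1\}=\{(t-\bar\nu)/(t-\nu)\mid t\in\Ff_q\}.
\end{equation}

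\begin{Lemma}\label{span}
The only additive subgroups of $K$ that are stable under multiplication by
$K^1$ are $0$ and $K$. Moreover, the elements $(t-\nu)^{-1}$, $t\in\Ff_q$,
generate the additive group of $K$.
\end{Lemma}
\begin{proof}
The subring generated by $K^1$ is a subfield with more than $q$ elements,
so it is $K$. This proves the first assertion. The additive group generated
by the elements $z-1$, $z\in K^1$, is non-zero, and it is stable under
$K^1$ because $z'(z-1)=(z'z-1)-(z'-1)$. Hence it is $K$. By
\eqref{normone}, its non-zero generators are the elements
$(\nu-\bar\nu)(t-\nu)^{-1}$.
\end{proof}

\subsection{Normal forms}
An {\it ovoid} of $\PG(3,q)$ is a set of $q^2+1$ points, no three collinear,
that meets each plane in $1$ or $q+1$ points. Each of its points lies on
exactly one {\it tangent} plane, that is, a plane meeting it in one point.
We use the following results of Barlotti, Panella, Segre and Tits.

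\begin{Lemma}\cite[Chapter 16]{hir}\label{ovoids}
\begin{itemize}
\item[(i)] If $q$ is odd, every ovoid is an elliptic quadric.
\item[(ii)] If $q$ is even, then for every ovoid there is a symplectic
polarity that maps each of its points to the tangent plane at that point.
\item[(iii)] Let $q=2^{2n+1}\ge8$ and $\sigma=2^{n+1}$, so that
$a^{\sigma^2}=a^2$ for $a\in\Ff_q$. Put
$f_0(x_1,x_2)=x_1^{\sigma+2}+x_2^\sigma+x_1x_2$. The points
$(1,x_1,x_2,f_0(x_1,x_2))$ and $(0,0,0,1)$ form an ovoid on which a group
of projectivities acts transitively. Its tangent plane at
$(1,y_1,y_2,f_0(y_1,y_2))$ has the affine equation
$x_3=f_0(y_1,y_2)+x_1y_2+x_2y_1$.
\end{itemize}
\end{Lemma}
The projective images of the ovoid in (iii) are the {\it Tits ovoids}.

We write the points of $\PG(3,q)$ as $(x_0,x,x_3)$ with $x_0,x_3\in\Ff_q$
and $x\in K$. For a function $f:K\to\Ff_q$, put $P_\infty=(0,0,1)$ and
\begin{align*}
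\OO(f)&=\{(1,x,f(x))\mid x\in K\}\cup\{(0,0,1)\}\subseteq\PG(3,q),\\
\U(f)&=\{(1,x,r+\epsilon f(x))\mid x\in K,\ r\in\Ff_q\}\cup\{P_\infty\}
\subseteq\PG(2,q^2).
\end{align*}
The {\it Buekenhout--Metz unitals} are the projective images of the sets
$\U(f)$ for which $\OO(f)$ is an ovoid. This is the usual cone in the
Bruck--Bose model, with the affine plane $K^2$ coordinatized so that the
vertex is the direction $\Ff_q(0,1)$. For $\mu\in\Ff_q^*$, $a,y\in K$ and
$c\in\Ff_q$, the affine map
$(x,w)\mapsto(x-y,\mu w+a(x-y)+\epsilon c)$ shows that the substitution
\begin{equation}\label{subst}
f(x)\longmapsto \mu f(x+y)+\im(ax)+c
\end{equation}
replaces $\U(f)$ by an equivalent unital. The next lemma is a version of the
normal forms in \cite{be92,eb92,eb97}.

\begin{Lemma}\label{normal}
Let $\OO(f)$ be an ovoid. After a substitution \eqref{subst}, the following
hold.
\begin{itemize}
\item[(i)] If $\OO(f)$ is an elliptic quadric, then $f$ is an anisotropic
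quadratic form
\begin{equation}\label{Q}
Q(x)=\Tr(\alpha x^2)+\beta N(x),\qquad \alpha\in K,\ \beta\in\{0,1\},
\end{equation}
with $\beta=1$ if $q$ is even. For $q$ odd, a form \eqref{Q} is anisotropic
exactly when $\beta^2-4N(\alpha)$ is a non-zero square of $\Ff_q$.
\item[(ii)] If $q$ is even, then $f(0)=0$ and the tangent plane at
$(1,y,f(y))$ is $x_3=f(y)+\Tr(\bar yx)$.
\item[(iii)] If $\OO(f)$ is a Tits ovoid, then there are $\Ff_q$-linear
coordinates $x=(x_1,x_2)$ on $K$, and constants $\mu,\gamma\in\Ff_q^*$ and
$\gamma_1\in\Ff_q$, such that $\Tr(\bar yx)=\mu(x_1y_2+x_2y_1)$ and
$$f(x)+N(x)=\mu(x_1^{\sigma+2}+\gamma_1x_1^2+x_2^\sigma+\gamma x_2^2).$$
\end{itemize}
\end{Lemma}
\begin{proof}
An elliptic quadric tangent to $x_0=0$ at $(0,0,1)$ is the graph of an
anisotropic quadratic form plus an affine function. We remove the latter.
Each of the $q^3$ quadratic forms on $K$ is $\Tr(\alpha x^2)+\beta N(x)$ for
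unique $\alpha\in K$ and $\beta\in\Ff_q$, and we scale $\beta$ to $0$ or $1$.
For $q$ even, $\Tr(\alpha x^2)$ is additive and hence isotropic, so
$\beta=1$. The polar form is then $\Tr(\bar yx)$, and (ii) holds for this
$f$. For $q$ odd, the discriminant of $Q$ in the basis $1,\epsilon$ is
$(\beta^2-4N(\alpha))(\epsilon-\bar\epsilon)^2$, and
$(\epsilon-\bar\epsilon)^2$ is a non-square of $\Ff_q$. This proves (i).

For (ii) in general, subtract an affine function so that $x_3=0$ is the
tangent plane at $(1,0,0)$. The alternating form of the polarity in
Lemma~\ref{ovoids}(ii) is then $c_1(x_0y_3+x_3y_0)+c_2\Tr(\bar yx)$ with
$c_1c_2\ne0$. Now multiply $f$ by $c_1/c_2$.

In (iii), some projectivity takes the ovoid of Lemma~\ref{ovoids}(iii) to
$\OO(f)$ and takes $(0,0,0,1)$ to $(0,0,1)$. It respects the tangent planes
$x_0=0$, so it is an affine map preserving the direction of the $x_3$-axis.
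Thus we may assume $f=\mu f_0(x_1,x_2)$ in suitable linear coordinates, with
any $\mu\ne0$ we wish. Choose $\mu$ so that
$\Tr(\bar yx)=\mu(x_1y_2+x_2y_1)$. Then (ii) holds. As $N$ is anisotropic
with polar form $\Tr(\bar yx)$, we have
$N(x)=\mu(\gamma_1x_1^2+x_1x_2+\gamma x_2^2)$ with $\gamma\ne0$.
\end{proof}

If $\alpha=0$ in \eqref{Q}, then $\U(Q)=\U(N)$ is a Hermitian curve. If
$\beta=0$, then $Q(x)=\im(\eta x^2)$ with
$\eta=\alpha(\epsilon-\bar\epsilon)$, and $Q$ is anisotropic exactly when
$\eta$ is a non-square of $K$. So the case $\beta=0$ gives precisely the
unitals $\U_\eta$ of \eqref{conics}.

\subsection{The secants}
From now on $\U=\U(f)$ with $f$ as in Lemma~\ref{normal}, and the point
$(1,x,r+\epsilon f(x))$ is denoted by $(x,r)$. For $y\in K$, define
$a_y\in K$ by requiring that $x_3=f(y)+\im(a_y(x-y))$ be the tangent plane
to $\OO(f)$ at $(1,y,f(y))$. Set
\begin{equation}\label{DE}
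\begin{split}
D(y,x)&=f(x)-f(y)-\im(a_y(x-y)),\\
E(y,x)&=\re(a_y(x-y)).
\end{split}
\end{equation}
Note that $D(y,x)=0$ if and only if $x=y$.

\begin{Lemma}\label{secants}
The secants of $\U$, regarded as subsets of $\U$, are the sets
$\{(x,r)\mid r\in\Ff_q\}\cup\{P_\infty\}$ for $x\in K$, and the sets
$$\{(x,\,r+E(y,x))\mid x\in K,\ D(y,x)=d\}$$
for $y\in K$, $d\in\Ff_q^*$ and $r\in\Ff_q$.
\end{Lemma}
\begin{proof}
The first family consists of the secants through $P_\infty$. For $a\in K$,
the $q$ planes $x_3=\im(ax)+c$ partition the $q^2$ affine points of
$\OO(f)$ into parts of size $1$ or $q+1$, so exactly one of them is tangent.
Hence $y\mapsto a_y$ is a bijection, and each line missing $P_\infty$ has an
affine equation
$$w=a_y(x-y)+r+\epsilon(f(y)+d)$$
for unique $y\in K$ and $r,d\in\Ff_q$. Taking $\re$ and $\im$ shows that it
meets $\U$ in the stated set. This set is a single point if $d=0$, and has
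$q+1$ points otherwise.
\end{proof}

\section{Group Algebras and Their Blocks}\label{algebras}

Let $S$ be the quotient of the free abelian group $\Zz^{\U}$ by the span of
the rows of $\A$. The sum of the secants through a point $P$ is
\begin{equation}\label{pencil}
(q^2-1)P+\sum_{P'\in\U}P'.
\end{equation}
So in characteristic $0$ or $p$, a vector in the column null space of $\A$
is constant, and then it is zero because $q+1\neq0$. Thus $S$ is finite of
order prime to $p$. Its invariant factors are those of $\A$ that exceed $1$.

\subsection{Block idempotents}
Fix a prime $\ell\ne p$, an algebraic closure $F$ of $\Ff_\ell$, and the
ring $R$ of Witt vectors over $F$. Then $R$ is a complete discrete valuation
ring with $R/\ell R=F$, and $S\otimes R$ determines the $\ell$-part of $S$.
The ring $R$ contains the $p$-th roots of unity, and they remain distinct
modulo $\ell$. We use the same symbol for a character or a matrix over $R$
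and for its reduction to $F$.

The elations $T_c:(x,r)\mapsto(x,r+c)$, $c\in\Ff_q$, form a group $T$ of
automorphisms of $\U$. The block idempotents of $RT$ are
$$e_\psi=\frac1q\sum_{c\in\Ff_q}\psi(-c)T_c,$$
where $\psi$ runs over the characters of the additive group of $\Ff_q$ with
values in $R^*$. Therefore
\begin{equation}\label{split}
S\otimes R=\bigoplus_\psi S_\psi,\qquad S_\psi:=(S\otimes R)e_\psi .
\end{equation}

\begin{Definition}
For $\psi\ne1$ and $t\in\Ff_q$, let $\A_t$ be the matrix over $R$, with rows
and columns indexed by $K$, whose $(y,x)$-entry is
$\psi(E(y,x)+tD(y,x))$. Regarding functions $h:K\to F$ as column vectors,
put
$$\LL_\psi=\{h\in F^K\mid \A_th=h\ \text{for all } t\in\Ff_q\}.$$
\end{Definition}

\begin{Proposition}\label{reduce}
We have $S_1\cong R/(q+1)R$. For $\psi\ne1$, the module $S_\psi$ is
annihilated by $q^2-1$, and
$$S_\psi\cong R^K\Big/\sum_{t\in\Ff_q}R^K(\A_t-\ii),$$
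where $R^K$ consists of row vectors. In particular,
$\dim S_\psi/\ell S_\psi=\dim\LL_\psi$, and $S_\psi=0$ if and only if
$\LL_\psi=0$.
\end{Proposition}
\begin{proof}
Put $[x]=(x,0)e_\psi$, so that $(x,r)e_\psi=\psi(r)[x]$. If $\psi=1$, the
elements $[x]$ and $P_\infty$ form a basis of $R^{\U}e_\psi$. The secants
through $P_\infty$ give the relations $[x]=-q^{-1}P_\infty$, and every other
secant then gives $(q+1)P_\infty=0$.

If $\psi\ne1$, the elements $[x]$ form a basis of $R^{\U}e_\psi$, and
$e_\psi$ kills the secants through $P_\infty$. By Lemma~\ref{secants}, it
maps the others to unit multiples of the vectors
$$v_{y,d}=\sum_{x:\,D(y,x)=d}\psi(E(y,x))[x],\qquad y\in K,\ d\in\Ff_q^*.$$
Row $y$ of $\A_t-\ii$ is $\sum_{d\ne0}\psi(td)v_{y,d}$. Since $q$ is a unit,
Fourier inversion in $t$ shows that these rows have the same span as the
$v_{y,d}$. Applying $e_\psi$ to \eqref{pencil} gives $(q^2-1)S_\psi=0$.
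Finally, $\LL_\psi$ is the dual space of $S_\psi/\ell S_\psi$, and
Nakayama's lemma gives the last assertion.
\end{proof}

In the rest of Sections \ref{algebras}--\ref{components}, $\psi$ is a fixed
non-trivial character.

\subsection{Blocks of the Heisenberg group}
Let $b$ be an $\Ff_q$-bilinear form on $K$ such that the alternating form
$$\kappa(y,z):=b(y,z)-b(z,y)$$
is non-zero, and hence non-degenerate. For $z\in K$, define operators on
functions $h$ from $K$ to $R$ or $F$ by
\begin{align*}
(\rho(z)h)(y)&=\psi(b(y,z))h(y+z),\\
(\tau(z)h)(y)&=\psi(b(z,y))h(y+z).
\end{align*}
By direct substitution, every $\rho(z)$ commutes with every $\tau(z')$, and
\begin{equation}\label{mult}
\begin{split}
\rho(z)\rho(z')&=\psi(b(z,z'))\rho(z+z'),\\
\tau(z)\tau(z')&=\psi(b(z',z))\tau(z+z').
\end{split}
\end{equation}
Let $\mathcal B$ be the $F$-span of the $\rho(z)$. It is the block belonging
to $\psi$ of the Heisenberg group of order $q^3$ defined by the cocycle $b$.
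The following lemma is the finite Stone--von Neumann theorem (compare
\cite{ger}).

\begin{Lemma}\label{heis}
The algebra $\mathcal B$ is isomorphic to the algebra of $q\times q$
matrices over $F$. Let $W$ be its simple module, let $v_0,v_1$ be an
$\Ff_q$-basis of $K$, and put $V_0=\Ff_qv_0$. Then the operators $\rho(v)$,
$v\in V_0$, commute, and their common eigenspaces in $W$ have dimension
$1$. If $w_0$ spans one of these eigenspaces, then the vectors
$\rho(sv_1)w_0$, $s\in\Ff_q$, form a basis of $W$. The same statements hold
for $\tau$ in place of $\rho$.
\end{Lemma}
\begin{proof}
The matrices $\rho(z)$ have disjoint supports, so $\dim\mathcal B=q^2$. They
generate a finite $p$-group, so $\mathcal B$ is semisimple. Conjugation by
$\rho(v)$ multiplies $\rho(z)$ by $\psi(\kappa(v,z))$, so the center of
$\mathcal B$ is $F$. This proves the first assertion.

As $\kappa$ vanishes on $V_0\times V_0$, the $\rho(v)$ with $v\in V_0$
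commute. If $w_0$ is a common eigenvector, then so is $\rho(sv_1)w_0$, with
the eigenvalues multiplied by $\psi(s\kappa(v,v_1))$. These $q$ characters
of $V_0$ are distinct and $\dim W=q$, which gives the remaining assertions
for $\rho$. For $\tau$, transpose $b$.
\end{proof}

In particular, $F^K\cong W^{q}$ as $\mathcal B$-modules, where $W^q$ is the
direct sum of $q$ copies of $W$.

\section{Linear Maps Attached to a Quadric}\label{maps}

In this section $f=Q$ is as in \eqref{Q}. Its polar form
$$B(y,z)=2\Tr(\alpha yz)+\beta\Tr(\bar yz)$$
is non-degenerate, and $\im(a_yz)=B(y,z)$. Put $b(y,z)=B(y,\nu z)$. By
\eqref{reim} and \eqref{DE},
\begin{equation}\label{DEQ}
D(y,x)=Q(x-y),\qquad E(y,x)=b(y,x-y).
\end{equation}
We also have
\begin{equation}\label{kappa}
\begin{split}
\kappa(y,z)=B(y,\nu z)-B(\nu y,z)&=\beta\Tr((\nu-\bar\nu)\bar yz),\\
B(y,\nu z)-B(\bar\nu y,z)&=2\Tr(\alpha(\nu-\bar\nu)yz).
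\end{split}
\end{equation}
For the rest of this section we assume that $\beta=1$. Then $\kappa\ne0$,
and \eqref{DEQ} says that
\begin{equation}\label{gauss}
\A_t=\sum_{z\in K}\psi(tQ(z))\rho(z).
\end{equation}
It is a familiar fact from the theory of the Weil representation that
Gaussian sums of this kind normalize the Heisenberg group; see
\cite{ger,howe} for background. We prove the form of it that we need.

\subsection{The induced group}
For $\lambda\in K$, let $\lambda^\dagger$ be the $\Ff_q$-linear map of $K$
with $B(\lambda^\dagger y,z)=B(y,\lambda z)$ for all $y,z$. Identify
$\GL(2,q)$ with the group of $\Ff_q$-linear bijections of $K$, and for
$\lambda\in K^*$ put
$$g(\lambda)=(\lambda^\dagger)^{-1}\lambda\in\SL(2,q).$$
This depends only on the class of $\lambda$ in $K^*/\Ff_q^*$. When $q$ is
odd we also put $\rho'(z)=\psi(b(z,z)/2)\rho(z)$, so that
\begin{equation}\label{mult2}
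\rho'(z)\rho'(z')=\psi(\kappa(z,z')/2)\rho'(z+z').
\end{equation}

\begin{Lemma}\label{weil}
Let $t\in\Ff_q$, $v\in K$ and $v'=g(\nu-t)v$. Then $\A_t$ is invertible over
$R$, and $\A_t\rho(v)\A_t^{-1}$ is a scalar multiple of $\rho(v')$. If $q$
is odd, then $\A_t\rho'(v)\A_t^{-1}=\rho'(v')$.
\end{Lemma}
\begin{proof}
Put $\lambda=\nu-t$ and $\theta(y)=tQ(y)-b(y,y)$. The $(y,x)$-entry of
$\A_t$ is $\psi(\theta(y))\,\psi(B(y,\lambda x))\,\psi(tQ(x))$. So $\A_t$ is
the character table of $(K,+)$ multiplied on both sides by invertible
diagonal matrices, and it is invertible. By \eqref{mult} and \eqref{gauss},
the coefficients of $\rho(x)$ in $\A_t\rho(v)$ and in $\rho(v')\A_t$ are
$$\psi(tQ(x)+B(x,\lambda v)+\theta(v))\quad\text{and}\quad
\psi(tQ(x)+B(v',\lambda x)+\theta(v')).$$
Since $\lambda^\dagger v'=\lambda v$, we have
$B(v',\lambda x)=B(x,\lambda v)$ for all $x$. Hence
$$\A_t\rho(v)=\psi(\theta(v)-\theta(v'))\rho(v')\A_t.$$
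Taking $x=v'$ and then $x=v$ gives
$B(v',\lambda v')=B(v',\lambda v)=B(v,\lambda v)$. For $q$ odd we have
$\theta(y)+b(y,y)/2=-B(y,\lambda y)/2$, and the last assertion follows.
\end{proof}

\begin{Lemma}\label{generate}
If $q$ is odd and $\alpha\ne0$, then $q\ge5$ and the elements $g(\nu-t)$,
$t\in\Ff_q$, generate $\SL(2,q)$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{normal}(i), $1-4N(\alpha)$ is a square different from $0$ and
$1$, so $q\ne3$. Let $G$ be the group generated by the $g(\nu-t)$. It
contains $g(\lambda)$ for every $\lambda\in K^*$. The identity
$$\mu^{-1}g(\lambda)\mu=g(\mu)^{-1}g(\lambda\mu)\qquad(\lambda,\mu\in K^*)$$
shows that $K^*$ normalizes $G$. The group $GK^*$ contains every
$\lambda^\dagger=\lambda g(\lambda)^{-1}$ with $\lambda\in K^*$.

The map $\nu^\dagger$ has the same minimal polynomial as $\nu$, and by
\eqref{kappa} it is neither $\nu$ nor $\bar\nu$. Thus $\nu^\dagger\notin K$,
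and the image of $GK^*$ in $\PGL(2,q)$ contains two distinct cyclic
subgroups of order $q+1$. By Dickson's classification \cite{dickson}, a
proper subgroup of $\PGL(2,q)$ containing an element of order $q+1\ge6$ is
cyclic or dihedral, and so it contains only one such subgroup. Hence
$GK^*=\GL(2,q)$. Now $G$ is normal in $\GL(2,q)$ with abelian quotient, so
$G=\SL(2,q)$.
\end{proof}

\subsection{The Hermitian matrices}\label{herm}
Now let $Q=N$, so that $b(y,z)=\Tr(\nu\bar yz)$ and
$g(\lambda)=\lambda/\bar\lambda$. In this case we write $\HH_t$ for $\A_t$.
Put
$$\Phi(X)=1+X+\cdots+X^q,\qquad \Lambda=R[X]/(\Phi).$$

\begin{Lemma}\label{torus}
\begin{itemize}
\item[(i)] The assignment $1\mapsto\ii$, $\nu-t\mapsto-q^{-1}\HH_t$ is a
representation of $K^*/\Ff_q^*$.
\item[(ii)] Let $t$ be primitive and let $X$ act as $-q^{-1}\HH_t$. Then
$W\cong F[X]/(\Phi)$, and the module $R^K$ of row vectors is free of rank
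$q$ over $\Lambda$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $s,t\in\Ff_q$ and $m=s+t-\Tr(\nu)$. The coefficient of $\rho(x)$ in
$\HH_t\HH_s$ is
\begin{multline*}
\sum_{z\in K}\psi\bigl(tN(z)+sN(x-z)+b(z,x-z)\bigr)\\
=\psi(sN(x))\sum_{z\in K}\psi\bigl(mN(z)+\Tr((\nu-s)x\bar z)\bigr).
\end{multline*}
If $m=0$, this gives $\HH_t\HH_s=q^2\ii$. If $m\ne0$, we complete the norm
and use $\sum_z\psi(mN(z))=-q$. This gives $\HH_t\HH_s=-q\HH_r$, where
$$r=s-N(\nu-s)/m=(st-N(\nu))/m.$$
Since $(\nu-t)(\nu-s)=-m\nu+st-N(\nu)$, part (i) follows in both cases.

In (ii), the powers $X,X^2,\dots,X^q$ act as the matrices $-q^{-1}\HH_s$,
$s\in\Ff_q$. By \eqref{gauss}, $\sum_s\HH_s=q\ii$, so $\Phi(X)$ acts as
zero. The $\HH_s$ are linearly independent over $F$, because $N$ maps onto
$\Ff_q$ and the characters $d\mapsto\psi(sd)$ are linearly independent.
Hence $-q^{-1}\HH_t$, viewed as a $q\times q$ matrix by Lemma~\ref{heis},
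has minimal polynomial $\Phi$, of degree $q$. So $W$ and the simple right
$\mathcal B$-module are both isomorphic to $F[X]/(\Phi)$. Consequently
$R^K/\ell R^K$ is generated by $q$ elements over $\Lambda$, and by
Nakayama's lemma there is a surjection $\Lambda^q\to R^K$. Both sides are
free of rank $q^2$ over $R$, so it is an isomorphism.
\end{proof}

Suppose that $\ell\mid q+1$. Then $-q=1$ in $F$. By Lemma~\ref{torus}(i),
the space
$$L:=\{h\in F^K\mid \HH_th=h\}$$
is the same for all primitive $t$, and it is fixed pointwise by every
$\HH_s$.

\begin{Lemma}\label{key}
Assume that $\ell\mid q+1$.
\begin{itemize}
\item[(i)] The space $L$ has dimension $q$ and is a simple module for the
algebra spanned by the $\tau(z)$.
\item[(ii)] If $\chi$ is a non-trivial character of $(K,+)$, acting on
$F^K$ by pointwise multiplication, then $L\cap\chi L=0$.
\end{itemize}
\end{Lemma}
\begin{proof}
Since $\Phi(1)=0$ in $F$, the fixed space of $X$ in $W\cong F[X]/(\Phi)$ is
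a line $Fw$. Under $F^K\cong W^q$ the space $L$ corresponds to $(Fw)^q$.
The $\tau(z)$ commute with $\HH_t$ and so preserve $L$. Now (i) follows from
Lemma~\ref{heis}.

For (ii), write $\chi(y)=\psi(\kappa(y,v))$ with $v\ne0$. Then
$\rho(v)=\chi\tau(v)$, so $\chi L=\rho(v)L$ corresponds to
$(F\rho(v)w)^q$. If $L\cap\chi L\ne0$, then $v$ lies in the additive group
$$Z=\{z\in K\mid\rho(z)w\in Fw\}.$$
Every $\HH_s$ fixes $w$, so by Lemma~\ref{weil} the group $Z$ is stable
under multiplication by each $(\nu-s)/(\bar\nu-s)$, and hence under $K^1$.
Thus $Z=K$ by Lemma~\ref{span}. This is impossible, as $W$ is simple of
dimension $q>1$.
\end{proof}

\section{The Block Components}\label{components}

We now compute $S_\psi$, beginning with the Hermitian curve.

\begin{Proposition}\label{hermitian}
If $f=N$, then $S_\psi\cong(R/(q+1)R)^q$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{reduce} and Lemma~\ref{torus}, $S_\psi$ is the direct
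sum of $q$ copies of $\Lambda/(qX^i+1\mid 1\le i\le q)$. As $qX$ is a unit,
the relations for $i=1,2$ force $X=1$. All the relations, including
$\Phi(X)=0$, then become $q+1=0$.
\end{proof}

\subsection{Odd order}

\begin{Proposition}\label{conictype}
If $q$ is odd and $f=Q$ with $\beta=0$, then $S_\psi\cong R/2R$.
\end{Proposition}
\begin{proof}
Put $\Psi=\psi\circ\Tr$ and $\alpha_t=\alpha(t-\nu)$. By \eqref{DEQ} and the
identity $2y(x-y)=x^2-y^2-(x-y)^2$, the $(y,x)$-entry of $\A_t$ is
$$\Psi(-\alpha\nu y^2)\,\Psi(\alpha_t(x-y)^2)\,\Psi(\alpha\nu x^2).$$
So the functions $x\mapsto\Psi(2\xi x-\alpha\nu x^2)$, $\xi\in K$, which
form an $R$-basis of the functions on $K$, are eigenvectors of every $\A_t$.
The eigenvalues are
$$\sum_{z\in K}\Psi(\alpha_tz^2+2\xi z)=\Gamma_t\,\Psi(-\xi^2/\alpha_t),
\qquad \Gamma_t:=\sum_{z\in K}\Psi(\alpha_tz^2).$$
By Proposition~\ref{reduce}, $S_\psi\cong\bigoplus_{\xi}R/I_\xi$, where the
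ideal $I_\xi$ is generated by the elements
$\Gamma_t\Psi(-\xi^2/\alpha_t)-1$, $t\in\Ff_q$.

Counting the values of a binary quadratic form shows that $\Gamma_t=-q$ if
$\Tr(\alpha_tz^2)$ is anisotropic, and $\Gamma_t=q$ if it is hyperbolic. By
Lemma~\ref{normal}(i), the first case occurs exactly when $N(t-\nu)$ is a
square of $\Ff_q$, that is, when $t-\nu$ is a square in $K^*/\Ff_q^*$. This
group is cyclic of even order at least $4$, so both cases occur. Hence
$I_0=(q-1,q+1)=2R$.

Now let $\xi\ne0$ and suppose that $I_\xi\ne R$. Then
$\pm q\,\Psi(-\xi^2/\alpha_t)=1$ in $F$ for every $t$. Also $q^2=1$ in $F$,
since $q^2-1$ annihilates $S_\psi\neq0$. Squaring, and using that $p$ is
odd, we get $\Psi(-\xi^2/\alpha_t)=1$. So the non-trivial character
$x\mapsto\Psi(-\xi^2x/\alpha)$ is trivial on all the elements
$(t-\nu)^{-1}$. This contradicts Lemma~\ref{span}.
\end{proof}

\begin{Proposition}\label{oddgeneric}
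If $q$ is odd and $f=Q$ with $\alpha\ne0$ and $\beta=1$, then $S_\psi=0$.
\end{Proposition}
\begin{proof}
Suppose that $\LL_\psi\ne0$. As $\A_t\in\mathcal B$ and $F^K\cong W^q$, some
non-zero $w\in W$ is fixed by every $\A_t$. By Lemmas~\ref{weil} and
\ref{generate}, for each $g\in\SL(2,q)$ there is a product $u_g$ of the
$\A_t$ such that
$$u_gw=w,\qquad u_g\rho'(v)u_g^{-1}=\rho'(gv)\quad(v\in K).$$

Take any $v_0\ne0$, choose $v_1$ with $\kappa(v_0,v_1)=1$, and put
$V_0=\Ff_qv_0$. By \eqref{mult2} and Lemma~\ref{heis}, $\rho'$ makes $W$ the
regular module of $V_0$. Let $w_0$ span its fixed space. The vectors
$w_s=\rho'(sv_1)w_0$, $s\in\Ff_q$, form a basis of $W$. Let
$\Sigma\subseteq\Ff_q$ be the support of $w$ in this basis. If $gV_0=V_0$,
then $u_gw_0=c_gw_0$ for some $c_g\in F^*$, and so
$u_gw_s=c_g\rho'(s\,gv_1)w_0$.

First let $gv_0=v_0$ and $gv_1=v_1+av_0$ with $a\in\Ff_q$. Then
\eqref{mult2} gives $u_gw_s=c_g\psi(as^2/2)w_s$. Since $u_gw=w$, the value
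$\psi(as^2/2)$ is constant on $\Sigma$ for each $a$. Hence $s^2$ is constant
on $\Sigma$, and $|\Sigma|\le2$. Next let $gv_0=a^{-1}v_0$ and $gv_1=av_1$
with $a\in\Ff_q^*$. Then $u_gw_s=c_gw_{as}$, so $a\Sigma=\Sigma$. As
$q\ge5$, we conclude that $\Sigma=\{0\}$.

Thus $\rho'(v_0)w=w$. Since $v_0$ was arbitrary, $Fw$ is a submodule of
$W$, a contradiction.
\end{proof}

\subsection{Even order}
Let $q$ be even and let $\OO(f)$ be any ovoid, normalized as in
Lemma~\ref{normal}. The symbols $b$, $\kappa$, $\tau$ and $L$ now refer to
the Hermitian case of Section~\ref{herm}. By \eqref{kappa},
$\kappa(y,z)=\Tr(\bar yz)$. Put $e=f+N$, and for $t\in\Ff_q$ let $\D_t$ be
the diagonal matrix with entries $\psi(te(x))$, $x\in K$. Note that
$\D_s\D_t=\D_{s+t}$ and $\D_t^2=\ii$.

\begin{Lemma}\label{twist}
For every $t\in\Ff_q$ we have $\A_t=\D_t\HH_t\D_t$. The module $S_\psi$ is a
quotient of $(R/(q+1)R)^q$. If $\ell\mid q+1$, then
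$\D_t\LL_\psi\subseteq L$ for every primitive $t$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{normal}(ii), the elements $a_y$ are the same for $f$ as for
$N$. So $E$ is the same for both, while $D(y,x)=N(x-y)+e(x)+e(y)$. This
gives the first assertion, and the third follows from it.

Let $t$ be primitive. Among the relations in Proposition~\ref{reduce}, keep
only the rows of $\A_t-\ii$ and the multiples of $q^2-1$. Since $\A_t$ is
conjugate to $\HH_t$, Lemma~\ref{torus}(ii) shows that $S_\psi$ is a
quotient of the direct sum of $q$ copies of
$$\Lambda/(qX+1,\,q^2-1)\cong R/(\Phi(-q^{-1}),\,q^2-1).$$
Modulo $q^2-1$ we have $2\Phi(-q^{-1})\equiv(q+2)-q^2\equiv q+1$. As $2$ is
a unit, the last ring is $R/(q+1)R$.
\end{proof}

For $\ell\mid q+1$ and $d\in\Ff_q^*$, put
$$L_d=\{k\in L\mid \D_dk\in L\}.$$
If $t$ and $t_0$ are distinct and primitive, Lemma~\ref{twist} gives
$\D_{t_0}\LL_\psi\subseteq L_{t+t_0}$. Letting $t$ vary, we obtain the
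following.

\begin{Corollary}\label{many}
If $S_\psi\ne0$, then $\ell\mid q+1$ and $L_d\ne0$ for at least
$\varphi(q+1)-1$ values of $d\in\Ff_q^*$.
\end{Corollary}

\begin{Proposition}\label{evenquadric}
If $q$ is even and $f=Q$ with $\alpha\ne0$, then $S_\psi=0$.
\end{Proposition}
\begin{proof}
We may assume that $\ell\mid q+1$. Here $e(x)=\Tr(\alpha x^2)$ is an
additive map onto $\Ff_q$. So for $d\ne0$ the matrix $\D_d$ is
multiplication by a non-trivial character of $(K,+)$, and $L_d=0$ by
Lemma~\ref{key}(ii). Now apply Corollary~\ref{many}.
\end{proof}

For a Tits ovoid the function $e$ is not additive, but it is quadratic over
$\Ff_2$. We shall obtain a character by squaring a suitable operator.

\begin{Proposition}\label{tits}
If $\OO(f)$ is a Tits ovoid, then $S_\psi=0$.
\end{Proposition}
\begin{proof}
We may assume that $\ell\mid q+1$. In the coordinates of
Lemma~\ref{normal}(iii), the function
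$$P(y,v):=e(y+v)+e(y)+e(v)=\mu(y_1^\sigma v_1^2+y_1^2v_1^\sigma)$$
is biadditive. Fix $d\in\Ff_q^*$ with $L_d\ne0$, and let $\chi_v$ be the
character $y\mapsto\psi(dP(y,v))$. From the definitions,
\begin{equation}\label{commute}
\tau(v)\D_d=\psi(de(v))\,\chi_v\D_d\tau(v)\qquad(v\in K).
\end{equation}
Let $V_0=\{v\in K\mid v_1=0\}$. Then $\chi_v=1$ for $v\in V_0$, and $e$ is
additive on $V_0$. So there is a vector $z=(m,0)\in K$ such that
\begin{equation}\label{choose}
\psi(de(v))=\psi(\kappa(v,z))\qquad\text{for all } v\in V_0.
\end{equation}

{\bf Step I.} We show that $\chi_z=1$.

By \eqref{commute}, the commuting operators $\tau(v)$, $v\in V_0$, preserve
$L_d$. Let $k\in L_d$ be a common eigenvector. Both $\D_dk$ and $\tau(z)k$
lie in $L$. They are again common eigenvectors, with the eigenvalue of
$\tau(v)$ multiplied by $\psi(de(v))$ and by $\psi(\kappa(v,z))$,
respectively. By \eqref{choose}, Lemma~\ref{key}(i) and Lemma~\ref{heis},
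they are proportional. Hence $k$ is an eigenvector of $\D_d\tau(z)$. By
\eqref{commute} and \eqref{mult}, we have $(\D_d\tau(z))^2=\pm\chi_z$. So
$\chi_zk$ is a non-zero element of $L\cap\chi_zL$, and Lemma~\ref{key}(ii)
gives $\chi_z=1$.

{\bf Step II.} We bound the number of possible $d$.

Let $\tr$ be the trace from $\Ff_q$ to $\Ff_2$, and define $c\in\Ff_q^*$ by
$\psi(\mu u)=(-1)^{\tr(cu)}$ for all $u\in\Ff_q$. Put $\delta=cd$. The
function $u\mapsto\tr(a_1u^\sigma+a_2u^2+a_3u)$ equals
$\tr((a_1^\sigma+a_2+a_3^2)u^2)$, so it vanishes on $\Ff_q$ only if
$a_1^\sigma+a_2+a_3^2=0$. Therefore \eqref{choose} and $\chi_z=1$ give
$$c^2m^2=\delta^\sigma+\gamma\delta,\qquad
\delta^\sigma m^{2\sigma}=\delta m^\sigma .$$
If $m=0$, then $\delta^{\sigma-1}=\gamma$, so $\delta=\gamma^{\sigma+1}$. If
$m\ne0$, the second equation gives $m^\sigma=\delta^{1-\sigma}$, hence
$m^2=\delta^{\sigma-2}$, and the first becomes
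\begin{equation}\label{delta}
\delta^\sigma(\delta+c)^2=\gamma\delta^3 .
\end{equation}
In particular $\delta\ne c$. Raising \eqref{delta} to the power $\sigma$
gives $\delta^2(\delta^\sigma+c^\sigma)^2=\gamma^\sigma\delta^{3\sigma}$.
Substituting $\delta^\sigma=\gamma\delta^3/(\delta+c)^2$, we obtain
$$\gamma^2\delta^6(\delta+c)^2+c^{2\sigma}(\delta+c)^6
=\gamma^{\sigma+3}\delta^7 .$$
This equation has degree $8$ in $\delta$, and its coefficients do not depend
on $d$. So $L_d\ne0$ for at most $9$ values of $d$. When $q=8$ we have
$\sigma=4$, and \eqref{delta} reads $\delta(\delta+c)^2=\gamma$, which
leaves at most $4$ values in all.

Since $\varphi(9)=6$ and $\varphi(n)>10$ for every $n>30$, the number of
such $d$ is always less than $\varphi(q+1)-1$. Corollary~\ref{many}
completes the proof.
\end{proof}

\section{The Main Theorem and Its Proof}\label{final}

We can now describe $S$ completely.

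\begin{Theorem}\label{main}
Let $\U$ be a Buekenhout--Metz unital in $\PG(2,q^2)$ whose ovoid is an
elliptic quadric or a Tits ovoid. For odd $q$ this is no restriction. With
exponents denoting multiplicities, the invariant factors of the incidence
matrix of $\U$ are
\begin{itemize}
\item[(i)] $1^{q^3-q^2+q},\ (q+1)^{q^2-q+1}$ if $\U$ is Hermitian
$($Hiss \cite{hiss}$)$;
\item[(ii)] $1^{q^3+1-q},\ 2^{q-1},\ (q+1)^1$ if $q$ is odd and $\U$ is
projectively equivalent to a unital $\U_\eta$;
\item[(iii)] $1^{q^3},\ (q+1)^1$ in every other case.
\end{itemize}
\end{Theorem}
\begin{proof}
Let $\ell\ne p$ be a prime. In \eqref{split} we have $S_1\cong R/(q+1)R$,
and there are $q-1$ further summands. In case (i) we may take $f=N$, and
each further summand is $(R/(q+1)R)^q$ by Proposition~\ref{hermitian}. In
case (ii) we may take $f=Q$ with $\beta=0$, and each is $R/2R$ by
Proposition~\ref{conictype}. In case (iii), Lemma~\ref{normal} and the
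remarks after it show that either $f=Q$ with $\alpha\ne0$ and $\beta=1$, or
$\OO(f)$ is a Tits ovoid. Each further summand is then zero by
Propositions~\ref{oddgeneric}, \ref{evenquadric} and \ref{tits}.

This holds for every $\ell\ne p$, and $|S|$ is prime to $p$. So in the three
cases $S$ is isomorphic to
$$(\Zz/(q+1)\Zz)^{q^2-q+1},\qquad (\Zz/2\Zz)^{q-1}\oplus\Zz/(q+1)\Zz,
\qquad \Zz/(q+1)\Zz .$$
Since $\A$ has $q^3+1$ columns, the theorem follows.
\end{proof}

For an arbitrary ovoid we do not obtain the exact Smith normal form, but we
do obtain a characterization of the Hermitian curve.

\begin{Theorem}\label{least}
Let $\U$ be any Buekenhout--Metz unital in $\PG(2,q^2)$. Then every
invariant factor of its incidence matrix divides $q+1$. For each prime
$\ell\mid q+1$,
$$\dim C_\ell(\U)\ge q^3-q^2+q,$$
with equality if and only if $\U$ is Hermitian.
\end{Theorem}
\begin{proof}
By Theorem~\ref{main}, we may assume that $q$ is even, and we know that the
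Hermitian curve gives equality. By Proposition~\ref{reduce} and
Lemma~\ref{twist}, $q+1$ annihilates $S$, and for $\ell\mid q+1$
$$\dim C_\ell(\U)=q^3-\sum_{\psi\ne1}\dim\LL_\psi\ge q^3-q(q-1).$$

Suppose that equality holds. Choose distinct primitive $t,t_0$ and put
$d=t+t_0$. For each $\psi\ne1$ we have $\D_t\LL_\psi=L=\D_{t_0}\LL_\psi$,
and so $\D_dL=L$. Let $M$ be the space of functions $u\in F^K$ with
$uL\subseteq L$. Conjugation by the $\tau(v)$ shows that $M$ is invariant
under translations, so $M$ is spanned by characters of $(K,+)$. By
Lemma~\ref{key}(ii), $M$ consists of the constants. Hence
$\psi(de(x))=\psi(de(0))=1$ for all $x\in K$ and all $\psi$. This forces
$e=0$, that is, $f=N$.
\end{proof}

Counting the invariant factors prime to $\ell$ in Theorem~\ref{main} gives
the dimensions of all the codes.

\begin{Corollary}
Let $\U$ be a non-Hermitian unital as in Theorem~\ref{main}, and let $\ell$
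be a prime. Then
$$\dim C_\ell(\U)=
\begin{cases}
q^3+1, & \text{if } \ell\nmid q+1,\\
q^3+1-q, & \text{if $\ell=2$ and $\U$ is equivalent to some $\U_\eta$},\\
q^3, & \text{otherwise}.
\end{cases}$$
In particular, Conjecture~\ref{conj} holds.
\end{Corollary}

\end{document}
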